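# FINITE-DIMENSIONAL REALIZATIONS FOR POPULATIONS OF NOISY OSCILLATORS AND SPIKING NEURONS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We determine which infinite populations of forced Kuramoto–Daido oscillators, and of quadratic integrate-and-fire neurons, are described exactly by finitely many differential equations. Each unit carries an independent Lévy noise and a random constant parameter, both with arbitrary law. The Ott–Antonsen theory and its extensions give such a description when the forcing has one harmonic, the noise is Cauchy and the parameter has a rational distribution. We prove that all three conditions are necessary, without assuming anything about the form of the reduced equations. In particular, neither the Kuramoto order parameter nor the neuronal firing rate has an exact finite closure under Gaussian white noise. The proof adapts the Lie bracket method that Filipović and Teichmann used for interest rate models. As a further application we treat Gaussian noise with arbitrary smooth coefficients on the circle, and isotropic noise on spheres.

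## 1. INTRODUCTION

We study exact finite-dimensional descriptions of two standard population models. In the first, a typical unit is a phase $\theta_t\in\mathbb T=\mathbb R/2\pi\mathbb Z$ with

$$d\theta_t=\Big(\omega+\sum_{m\in S}2\,\mathrm{Im}\big(u_m(t)e^{-im\theta_t}\big)\Big)dt+d\xi_t. \tag{1.1}$$

Here $S$ is a finite non-empty set of positive integers, and $u(t)\in\mathbb C^S$ is a forcing common to all units. One observes the order parameters $z_m(t)=\mathbb E\,e^{im\theta_t}$, $m\in S$. The Kuramoto model has $S=\{1\}$.

In the second model the unit is a quadratic integrate-and-fire neuron with real input $u(t)$,

$$dV_t=\big(V_t^2+\omega+u(t)\big)dt+d\xi_t. \tag{1.2}$$

On reaching $+\infty$ the neuron emits a spike and continues from $-\infty$. The equation is solved pathwise, since $V-\xi$ satisfies a Riccati equation on the projective line. We identify this line with $\mathbb T$ by $V=\tan(\theta/2)$. One observes the order parameter $z(t)=\mathbb E\,e^{i\theta_t}$ or the firing rate.

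Our assumptions are the same for both models.

(A1) $\xi$ is a real Lévy process, with $\mathbb E\,e^{i\kappa\xi_t}=e^{-t\psi(\kappa)}$.

(A2) $\omega$ is a real random variable with law $g$. We put $\hat g(t)=\int e^{i\omega t}g(d\omega)$.

(A3) $\theta_0$ has law $\mu$, and $\theta_0,\omega,\xi$ are independent.

We call $\xi$ *Cauchy* if $\psi(\kappa)=\gamma\kappa$ for $\kappa\ge0$, where $\mathrm{Re}\,\gamma\ge0$. This is a symmetric Cauchy process, possibly of intensity zero, plus a drift. We call $g$ *rational* if it is the sum of finitely many point masses and a measure whose density is a rational function.

**Example 1.** *Let $S=\{1\}$, let $\mu$ be uniform and $\xi$ Cauchy, and let $g$ be Lorentzian with centre $\omega_0$ and half-width $\delta$. Then $z=z_1$ solves the Ott–Antonsen equation*
$$\dot z=(i\omega_0-\delta-\gamma)z+u-\bar uz^2.$$

To exclude every equation of this kind we need a wide notion of reduction. A *word* $\mathbf u=(a_1,t_1)\cdots(a_p,t_p)$ is the input that takes the value $a_1$ for a time $t_1\geq 0$, then $a_2$ for a time $t_2\geq 0$, and so on. The $a_j$ are its *letters* and the $t_j$ its *durations*. Given a set $\Phi$ of observables, the *response* is the family $y=(y_\phi)_{\phi\in\Phi}$, where $y_\phi(\mathbf u)$ is the expectation of $\phi$ at the end of $\mathbf u$.

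**Definition 1.** *An $n$-dimensional realization of $y$ is a map $x$ from words to $\mathbb R^n$, continuous in the durations, such that*
$$x(\mathbf u)=x(\mathbf u')\quad\Longrightarrow\quad y(\mathbf u\mathbf v)=y(\mathbf u'\mathbf v)\ \text{ for all words }\mathbf v.$$
*For the firing rate, $y(\mathbf u\mathbf v)$ is replaced by the expected number of spikes during the part $\mathbf v$ of the input $\mathbf u\mathbf v$. We write FDR for a realization of some finite dimension.*

Any system $\dot x=f(x,u)$, $y=h(x)$ that reproduces the response is an FDR, provided $f$ is locally Lipschitz in $x$. The function $h$ may be arbitrary. Thus the definition covers closures by moments or cumulants, invariant parametric families of densities, and equations with hidden variables. Explicit time dependence costs one more variable.

**Remark 1.** *In a coupled population the forcing is, for instance, $u=Kz+u_{\rm ext}$. A smooth reduced system that is valid for all external forcings becomes an FDR after the substitution $u_{\rm ext}=u-Kh(x)$. So the coupling plays no role in the question of existence.*

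Much is known about sufficient conditions. Watanabe and Strogatz [21] reduced identical noiseless oscillators to three equations, which Marvel, Mirollo and Strogatz [10] explained by the action of the Möbius group. Ott and Antonsen [12] treated rational frequency distributions. Montbrió, Pazó and Roxin [11] derived firing-rate equations for (1.2); see [14] for rational $g$. Cauchy noise was included by Tanaka [16] and by Tönjes and Pikovsky [19]. Arbitrary initial laws were treated by Cestnik and Pikovsky [4], and by Pietras, Cestnik and Pikovsky [13]. A review of the subject is [2].

Outside this class the question has remained open. For Gaussian noise the Ott–Antonsen ansatz fails, and no exact modification has been found (see [15, Section 4]). One uses truncation schemes instead, as one does for several harmonics or Gaussian frequencies [17, 18, 20]. The closest negative results we know concern particular forms of reduction. Goldobin and Dolmatova [8] showed that the circular cumulant series cannot terminate except in the Ott–Antonsen case. Berry and Trujillo [1] characterized the Lorentzian family among two-parameter families of densities invariant under Riccati flows. Neither result excludes a reduction with other or more variables. We prove that there is none.

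**Theorem 1.** *Suppose that $\mu$ has infinite support. The order parameters of (1.1) have an FDR if and only if the following three conditions hold:*

i) *$S$ consists of a single harmonic $m$;*

ii) *$\psi(km)=k\psi(m)$ for all $k\in\mathbb N$, that is, $\xi$ is Cauchy modulo $2\pi/m$;*

iii) *$g$ is rational.*

The support condition is used only for i). Without it, a finite noiseless population would be a trivial exception.

**Theorem 2.** *Let $\mu$ be arbitrary. The order parameter of (1.2) has an FDR if and only if $\xi$ is Cauchy and $g$ is rational. If $\mathbb E|\omega|^{1/2}<\infty$, these two conditions are also necessary for an FDR of the firing rate.*

The moment condition makes the expected spike counts finite. By Theorems 1 and 2, any Gaussian component in the noise rules out an exact closure, however weak it is. So does stable noise of index $\alpha\neq1$, and so does a Gaussian or uniform law $g$.

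The method comes from Filipović and Teichmann [6], who extended work of Björk and Svensson [3] on forward rate curves. In their setting an FDR bounds the dimension spanned by the Lie brackets of an unbounded drift with the driving vector fields. Each bracket with the drift reaches one step further than the last, and the new top term cannot cancel. This forces an affine structure [6, Proposition 3]. Here the unbounded drift is the generator of the noise, the steps are taken in the Fourier index, and the conclusion is that $\psi$ is linear (Lemma 4).

Heavy tails prevent us from working with smooth semiflows as in [6]. In Section 2 we therefore derive the dimension bound from asymptotic expansions alone. The bound is the Lie rank condition of Fliess [7]. We extend it to continuous realizations by the Borsuk–Ulam theorem, used as in the theory of nonlinear widths [5]. We also enlarge the set of inputs by limits, following Jurdjevic and Kupka [9]. Section 3 proves Theorem 1. Section 4 proves Theorem 2 by showing that suitable inputs make the neurons imitate a Kuramoto population. Section 5 treats Gaussian noise with general coefficients and observables.

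**Remark 2.** *Our results concern reductions that are exact for every forcing, as in Example 1. They do not address approximations, coloured noise, or invariant manifolds of one fixed autonomous equation.*

## 2. RESPONSES AND LIE BRACKETS

In this section the letters are arbitrary symbols, and a response is any family of complex functions of words that are continuous in the durations. We write $\mathbf u(t)$ for a word with fixed letters and durations $t\in[0,\infty)^p$. The unit sphere of $\mathbb R^{n+1}$ is $\mathbb S^n$.

**Definition 2.** *A response has* width at most $n$ *if, for every $\mathbf u(\cdot)$ and every continuous map $t:\mathbb S^n\to[0,\infty)^p$, there is $\sigma\in\mathbb S^n$ such that*
$$y\big(\mathbf u(t(\sigma))\mathbf v\big)=y\big(\mathbf u(t(-\sigma))\mathbf v\big)\quad\text{for all words }\mathbf v. \tag{2.1}$$

**Lemma 1.** *A response with an $n$-dimensional realization has width at most $n$.*

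*Proof.* Apply the Borsuk–Ulam theorem to $\sigma\mapsto x(\mathbf u(t(\sigma)))$. ◻

A bound on the width survives if we delete letters, put a fixed word in front of all inputs, or adjoin the complex conjugates of the outputs. It also survives limits, as we now show.

The responses of (1.1) and (1.2) have the form

$$y_\phi(\mathbf u)=\int\mu\big(P^{a_1,\omega}_{t_1}\cdots P^{a_p,\omega}_{t_p}\phi\big)\,g(d\omega), \tag{2.2}$$

where each $P^{a,\omega}$ is a strongly continuous Markov semigroup on $C(\mathbb T)$. Write $P^\omega_{\mathbf u}$ for the product in (2.2). Let $b$ be a new letter with such semigroups $P^{b,\omega}$. We call $b$ *attainable* if there are words $\mathbf w_j(t)$, each with fixed letters and with durations continuous in $t\ge0$, such that for every $\omega$

$$P^\omega_{\mathbf w_j(t)}\to P_t^{b,\omega}\quad\text{strongly, locally uniformly in }t,\text{ as }j\to\infty.$$

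**Lemma 2.** *Adjoining attainable letters preserves a bound on the width.*

*Proof.* Let $\mathbf u(\cdot)$ and $t(\cdot)$ be given over the enlarged alphabet. Replace each new letter by its $j$-th approximating word, and let $\sigma_j$ be a point given by Definition 2. Along a subsequence, $\sigma_j\to\sigma$. Make the same replacement in an arbitrary word $\mathbf v$. All operators are contractions, so their products converge strongly and locally uniformly in the durations. By dominated convergence in $\omega$, the responses converge locally uniformly. Hence (2.1) holds at $\sigma$. ◻

The lemma can be applied repeatedly. We next turn the width into a rank, beginning with first derivatives.

**Lemma 3.** *Let $y$ have width at most $n$. Let $t$ denote some of the durations of $\mathbf u$, the others being fixed, and put $\Gamma(t)=(y_{\phi_l}(\mathbf u(t)\mathbf v_l))_{l=0}^n$. If $\Gamma(t)=\Gamma(0)+Jt+o(|t|)$, then the complex matrix $J$ has rank at most $n$.*

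*Proof.* Otherwise keep $n+1$ variables for which the corresponding square matrix $J'$ is invertible, and set the others to zero. With $\mathbf 1=(1,\dots,1)$,
$$\Gamma(\varepsilon(\mathbf 1+\sigma))-\Gamma(\varepsilon(\mathbf 1-\sigma))=2\varepsilon J'\sigma+o(\varepsilon).$$
For small $\varepsilon$ this has no zero on $\mathbb S^n$, contrary to (2.1). ◻

**Theorem 3.** *Let $y$ have width at most $n$. Let $\mathcal T\supset\Phi$ be a complex vector space with a linear functional $\nu$ and linear operators $G_a$, one for each letter. Suppose that*
$$y_\phi(\mathbf u(t))\sim\nu\big(e^{t_1G_{a_1}}\cdots e^{t_pG_{a_p}}\phi\big) \tag{2.3}$$
*for all words and all $\phi\in\Phi$. This means that the formal series on the right is an asymptotic expansion to all orders as $t\to0$.*

*Let $\mathfrak g$ be the complex Lie algebra generated by the $G_a$, and let $\mathcal O$ be the smallest $\mathfrak g$-invariant subspace containing $\Phi$. Then the map $Y\mapsto(\nu\circ Y)|_{\mathcal O}$ has rank at most $n$ on $\mathfrak g$.*

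*Proof.* Take a word $\mathbf u(t)$, observables $\phi_0,\dots,\phi_n$ and words $\mathbf v_0,\dots,\mathbf v_n$. Regard all durations of the $\mathbf v_l$ as independent variables $s$. Put $\Gamma_l(t,s)=y_{\phi_l}(\mathbf u(t)\mathbf v_l(s))$, and let $\hat\Gamma_l$ be its formal series. We claim that all minors of order $n+1$ of $\partial\hat\Gamma/\partial t$ vanish.

Suppose one does not. Let $d$ be the degree of its lowest homogeneous part, and choose a point $(t^*,s^*)$ with positive coordinates at which this part is non-zero. Truncate $\hat\Gamma$ at degree $2d+3$. Let $J_\varepsilon$ be the Jacobian matrix of the truncation at $\varepsilon(t^*,s^*)$, with respect to the $n+1$ variables of the minor. Its entries are bounded and its determinant has exact order $\varepsilon^d$. By Cramer's rule, $|J_\varepsilon\sigma|\ge c\,\varepsilon^d$ on $\mathbb S^n$ for some $c>0$. Letting $\sigma$ act in those $n+1$ variables, we obtain
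$$\Gamma(\varepsilon t^*+\varepsilon^{d+2}\sigma,\varepsilon s^*)-\Gamma(\varepsilon t^*-\varepsilon^{d+2}\sigma,\varepsilon s^*)=2\varepsilon^{d+2}J_\varepsilon\sigma+O(\varepsilon^{2d+4}).$$
For small $\varepsilon$ all durations are positive and the right side has no zero. This contradicts (2.1) and proves the claim.

The claim is an identity of formal series, so negative times may now be substituted. For each iterated bracket $Y$ of $d$ generators there is a product $K_Y(\tau)$ of factors $e^{\pm\tau G_a}$ with
$$K_Y(\tau)=1+\tau^dY+O(\tau^{d+1}).$$
Indeed, take $K_{G_a}=e^{\tau G_a}$ and $K_{[Y,Y']}=K_YK_{Y'}K_Y^{-1}K_{Y'}^{-1}$.

Let $Y_0,\dots,Y_n$ be such brackets, of lengths $d_0,\dots,d_n$. Let $f_l(s)$ be the formal product of exponentials belonging to $\mathbf v_l$, applied to $\phi_l$. The claim and the chain rule give
$$\det\Big(\frac{\partial}{\partial\tau_j}\,\nu\big(K_{Y_0}(\tau_0)\cdots K_{Y_n}(\tau_n)f_l(s)\big)\Big)_{j,l}=0.$$
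Row $j$ is divisible by $d_j\tau_j^{d_j-1}$. Dividing and setting all $\tau_j=0$ yields $\det(\nu(Y_jf_l(s)))=0$. Now take the coefficient of the product of all the variables $s$. It follows that $\det(\nu(Y_jf_l))=0$ whenever each $f_l$ is a product of generators applied to an element of $\Phi$. These elements span $\mathcal O$, and the iterated brackets span $\mathfrak g$. ◻

## 3. EXISTENCE OF REALIZATIONS FOR PHASE OSCILLATORS

Write $w=e^{i\theta}$ and $e_k=w^k$. On polynomials in $w$ define
$$E=\partial_w,\qquad F=w^2\partial_w,\qquad H=w\partial_w=\tfrac12[E,F].$$
A sequence $f:\mathbb N_0\to\mathbb C$ defines the operator $f(H)w^k=f(k)w^k$. We put $\Delta f(k)=f(k+1)-f(k)$.

**Lemma 4.** *Let $\psi:\mathbb N_0\to\mathbb C$ satisfy $\psi(0)=0$, and let $\mathfrak g_0$ be the Lie algebra generated by $E$, $F$ and $\psi(H)$. Let $\mu$ be a linear functional on $\mathbb C[w]$ with $\mu(w^k)\ne0$ for all $k\ge0$. If $Y\mapsto\mu\circ Y$ has finite rank on $\mathfrak g_0$, then $\psi(k)=k\psi(1)$ for all $k$.*

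*Proof.* Let $\mathcal D=\{f\mid f(H)\in\mathfrak g_0\}$. It contains $\psi$ and $k\mapsto k$. It is finite-dimensional, because $f\mapsto\mu\circ f(H)$ is injective. For $f\in\mathcal D$ and $j\geq 0$,
$$\mu\big((\mathrm{ad}_{f(H)}^{\,j}F)w^k\big)=k\,(\Delta f(k))^j\mu(w^{k+1}).$$
By the Vandermonde determinant, $\Delta f$ takes only finitely many values.

The bracket $[E,[f(H),F]]$ equals $(Tf)(H)$, where $Tf(0)=0$ and
$$Tf(k)=k(k+1)\Delta f(k)-k(k-1)\Delta f(k-1),\quad k\ge1.$$
Hence $T\mathcal D\subset\mathcal D$. With $a=\Delta f$ we have, for $k\ge1$,
$$\Delta Tf(k)=(k+1)(k+2)\,a(k+1)-2k(k+1)\,a(k)+k(k-1)\,a(k-1). \tag{3.1}$$

Take $f=\psi$. Both $a$ and $\Delta T\psi$ are bounded, so (3.1) gives
$$a(k+1)-2a(k)+a(k-1)=O(1/k).$$
The left side takes finitely many values and therefore vanishes for large $k$. Since $a$ is bounded, it is eventually equal to a constant $\gamma$.

Now take $f(k)=\psi(k)-\gamma k$, so that $\Delta f$ has finite support. Suppose that this support has a largest element $k_0\ge1$. By (3.1), the largest element of the support of $\Delta Tf$ is $k_0+1$. By induction, that of $\Delta T^jf$ is $k_0+j$. The sequences $T^jf\in\mathcal D$ are then linearly independent, which is impossible.

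Thus $f(0)=0$, and $f$ has a constant value $\beta$ on $k\ge1$. In other words $f(H)=\beta(1-\Pi)$, where $\Pi$ sends a polynomial to its constant term. Since $E\Pi=0$, we have $\mathrm{ad}_E^{\,j}f(H)=\pm\beta\,\Pi E^j$ for $j\ge1$. The functionals $\mu\circ\Pi E^j$ are non-zero multiples of the derivatives at $0$, so they are linearly independent. Hence $\beta=0$. ◻

For $u\in\mathbb C$ let $[u]$ be the letter whose semigroup is the flow of $\dot w=u-\bar uw^2$ on the circle. We call it a *kick*. Its generator on polynomials is $uE-\bar uF$. The next proposition is used for both models.

**Proposition 1.** *Consider a response (2.2), with arbitrary $\mu$, whose letters are the kicks and a letter $0$ with*
$$P_t^{0,\omega}e_k=e^{t(ik\omega-\psi(k))}e_k.$$
*If the response of the observable $w$ has finite width, then $g$ is rational and $\psi(k)=k\psi(1)$ for all $k\in\mathbb N$.*

*Proof.* Let $n$ bound the width.

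*Step 1: $g$ is rational.* Fix $\tau_0>\dots>\tau_n\ge0$ and $s_0,\dots,s_n\ge0$. Run the letter $0$ for a time $\tau_0$, and insert the two kicks $([1],\alpha_j)([i],\beta_j)$ when a time $\tau_j$ remains. Continue with $\mathbf v_l=(0,s_l)$.

The letter $0$ multiplies each $w^k$ by a number of modulus at most one. Taylor's formula for the kicks therefore gives a first-order expansion at $\alpha=\beta=0$, uniformly in $\omega$. The generators of the two kicks are $E-F$ and $i(E+F)$. So the derivative $\frac12(\partial_{\alpha_j}-i\partial_{\beta_j})$ inserts the operator $E$. As $Ew=1$, its value is
$$\hat g(\tau_j+s_l)\,e^{-\psi(1)(\tau_j+s_l)}.$$
Lemma 3 gives $\det(\hat g(\tau_j+s_l))=0$.

We conclude as in Kronecker's theorem on Hankel operators. The translates $\hat g(\tau+\cdot)$, $\tau\ge0$, span a finite-dimensional space of functions on $[0,\infty)$. The shift is a continuous semigroup on this space, so $\hat g$ is an exponential polynomial on $[0,\infty)$. Being bounded, it has the form
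$$\hat g(t)=\sum_jb_je^{i\omega_jt}+r(t),$$
with finitely many real $\omega_j$ and an exponentially decaying exponential polynomial $r$. Averaging $e^{-i\omega_jt}\hat g(t)$ over long intervals shows that $b_j=g(\{\omega_j\})$. By Fourier inversion the rest of $g$ has the density $\pi^{-1}\mathrm{Re}\int_0^\infty e^{-i\omega t}r(t)\,dt$, which is rational.

*Step 2: we may assume $\mu(w^k)\ne0$ for all $k\geq 0$.* Choose $|u|=1$ such that $-u$ is not an atom of $\mu$. The flow of $[u]$ drives every point other than $-u$ to $u$. So the $k$-th moment of the image of $\mu$ at time $\tau$ tends to $u^k$. It is real analytic in $\tau$, and hence has at most countably many zeros. Choose $\tau$ outside all these zero sets and put $([u],\tau)$ in front of every input. This changes $\mu$ and preserves the form (2.2).

*Step 3: the expansion (2.3).* Let $q$ be the monic polynomial of least degree with $q(d/dt)\hat g=0$ on $(0,\infty)$. On the algebra $\mathcal A=\mathbb C[\zeta]/(q)$ define
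$$\ell(p)=\big(p(d/dt)\hat g\big)(0+).$$
If $\ell(pp')=0$ for all $p'\in\mathcal A$, then $p(d/dt)\hat g$ has zero Taylor series, and so $p=0$ in $\mathcal A$. Set
$$\mathcal T=\mathcal A[w],\qquad G_0=\zeta H-\psi(H),\qquad G_{[u]}=uE-\bar uF,\qquad\nu=\ell\circ\mu,$$
where $\mu$ is extended $\mathcal A$-linearly.

To verify (2.3), replace each kick in (2.2) by its Taylor polynomial of order $N$, working from right to left. At each stage the kick acts on a polynomial in $w$ of bounded degree with bounded coefficients. The total error is therefore $O(|t|^{N+1})$, uniformly in $\omega$. What remains is a finite sum in which $\omega$ occurs only through factors $\exp(i\omega\sum k_jt_j)$, with all $k_j\ge0$. Integration over $\omega$ turns such a factor into $\hat g(\sum k_jt_j)$. Its argument is non-negative, so its Taylor series is $\ell(\exp(\zeta\sum k_jt_j))$. This proves (2.3).

*Step 4: removing the heterogeneity.* The elements $G_0^jw=(\zeta-\psi(1))^jw$ span $\mathcal Aw$. Applying $E,F\in\mathfrak g$ gives $\mathcal O=\mathcal T$. By Theorem 3, the operators $Y\in\mathfrak g$ with $\nu\circ Y=0$ form a subspace of codimension at most $n$. Every $Y$ is $\mathcal A$-linear, so the non-degeneracy of $\ell$ gives $\mu\circ Y=0$ on this subspace.

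Substitute a root $\zeta_0$ of $q$ for $\zeta$. This maps $\mathfrak g$ onto the Lie algebra generated by $E$, $F$ and $\zeta_0H-\psi(H)$, which is $\mathfrak g_0$. Hence $Y\mapsto\mu\circ Y$ has rank at most $n$ on $\mathfrak g_0$, and Lemma 4 applies. ◻

The converse is essentially known [4, 12, 13]. We include a proof that covers both models.

**Proposition 2.** *Consider (1.1) with $S=\{1\}$, or (1.2). If $\xi$ is Cauchy and $g$ is rational, then the law of $\theta_t$ is a function of the state of a finite system of differential equations driven by $u$.*

*Proof.* Without noise, both models read $\dot w=b_u(w)+\omega Z(w)$. For (1.1) we have $b_u=u-\bar uw^2$ and $Z=iw$. For (1.2) we have $Z=\frac i2(1+w)^2$ and $b_u=uZ-\frac i2(1-w)^2$.

By Poisson's formula, $\mathbb Ef(v+\xi_t)=f(v+i\gamma t)$ if $f$ is bounded and continuous on the closed upper half-plane and holomorphic inside. So the generator of the noise acts as $i\gamma Z\partial_w$ on functions holomorphic near the closed unit disc. Let $\varphi^\omega_{s,t}$ be the flow of
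$$\dot w=b_u(w)+(\omega+i\gamma)Z(w).$$
For $\mathrm{Im}\,\omega\ge0$ it consists of Möbius maps of the closed disc into itself, because $iZ$ does not point outwards on the circle. For real $\omega$ and $k\ge0$, the function $(s,w)\mapsto\varphi^\omega_{s,t}(w)^k$ thus solves the backward Kolmogorov equation. Itô's formula gives
$$\mathbb E\big[e^{ik\theta_t}\,\big|\,\omega\big]=\int\varphi^\omega_{0,t}(w)^k\,\mu(dw). \tag{3.2}$$

The map $\varphi^\omega_{0,t}$ is given by a matrix $M_t(\omega)\in SL_2(\mathbb C)$, which solves a linear equation with coefficients affine in $\omega$. The right side of (3.2) is holomorphic and bounded on $\mathrm{Im}\,\omega\ge0$. The rational density of $g$ has no real poles and is $O(\omega^{-2})$. By the residue theorem, the integral of (3.2) against $g$ is a fixed function of finitely many matrices. These are the values of $M_t$ at the atoms of $g$, and its values and $\omega$-derivatives, up to the order of the pole, at the poles in the upper half-plane. They satisfy a closed system of differential equations that does not depend on $k$. ◻

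*Proof of Theorem 1.* Suppose there is an FDR. For $u\in\mathbb C^S$ put $X_u=\sum_{m\in S}2\,\mathrm{Im}(u_me^{-im\theta})\partial_\theta$. Apply the input $ju$ for a time $t/j$. By Gronwall's lemma, the result differs from the time-$t$ flow of $X_u$ by at most
$$e^{Ct}\Big(|\omega|t/j+\sup_{s\le t/j}|\xi_s|\Big).$$
So these flows are attainable. By Lemmas 1 and 2 we may adjoin them and keep a finite width.

Suppose that $S$ contains two harmonics $m<m'$. Keep only the flows as letters, adjoin the conjugate outputs, and apply Theorem 3 with $\mathcal T=C^\infty(\mathbb T)$ and $\nu=\mu$. Put $L_k=e_k\partial_\theta$. The algebra $\mathfrak g$ contains $L_{\pm m}$ and $L_{m'}$, and
$$[L_m,L_k]=i(k-m)L_{k+m},\qquad L_{-m}e_{-k}=-ik\,e_{-k-m}.$$
Hence $L_{m'+jm}\in\mathfrak g$ and $e_{-m'-lm}\in\mathcal O$ for all $j,l\ge0$. Now
$$\mu\big(L_{m'+jm}\,e_{-m'-lm}\big)=-i(m'+lm)\,\mu\big(e_{jm}\overline{e_{lm}}\big).$$
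Since $\mu$ has infinite support, the functions $e_{jm}$ are linearly independent in $L^2(\mu)$. So this matrix has infinite rank, a contradiction. This proves i).

If $S=\{m\}$, then $m\theta$ solves (1.1) with $S=\{1\}$ and with data $m\omega$, $mu$, $m\xi$. For this equation the attainable flows above are the kicks, and Proposition 1 gives ii) and iii). Conversely, under ii) the process $m\xi$ has the law of a Cauchy process modulo $2\pi$, so Proposition 2 provides an FDR. ◻

**Remark 3.** *Suppose that $\mathrm{Re}\,\psi(k)>0$ for all integers $k\ne0$, as for Gaussian or stable noise. Then i)–iii) are necessary for every joint law of $(\theta_0,\omega)$ independent of $\xi$. Indeed, $P_\tau^{0,\omega}f$ converges uniformly to the mean of $f$ as $\tau\to\infty$. Put $(0,\tau)$ in front of every input and argue as in Lemma 2. The width bound then passes to a uniform initial phase independent of $\omega$.*

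## 4. EXISTENCE OF REALIZATIONS FOR SPIKING NEURONS

We turn to (1.2). In the variable $\theta$,
$$\partial_V=(1+\cos\theta)\partial_\theta,\qquad V\partial_V=\sin\theta\,\partial_\theta,\qquad V^2\partial_V=(1-\cos\theta)\partial_\theta. \tag{4.1}$$
There is only one real input, and neither the noise nor the heterogeneity commutes with rotations. The next two lemmas remove these differences from Section 3.

**Lemma 5.** *The translations of $V$, the dilations of $V$, the rotations of $\theta$ and the kicks are successively attainable.*

*Proof.* Consider equations $dU=(\alpha_jU^2+\beta_jU+\gamma_j)ds+d\xi^j_s$ whose constant coefficients converge, with $\xi^j\to0$ locally uniformly almost surely. Then $U-\xi^j$ is the projectivization of a linear system with converging coefficients. So the solution maps converge to the limiting deterministic flow, uniformly on the circle and locally uniformly in time. We use this three times, after rescaling time.

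First apply the input $\pm j$ for a time $t/j$. The rescaled drift is $\pm1+(V^2+\omega)/j$, and the limit is the flow of $\pm\partial_V$.

Next translate by $\pm j$, apply the input $-j^2$ for a time $t/(2j)$, and translate back. The rescaled drift of $U=V\mp j$ is $\pm U+(U^2+\omega)/(2j)$. The limit is the flow of $\pm V\partial_V$.

Then multiply by $j$, apply the input $j^2$ for a time $t/(2j)$, and divide by $j$. The rescaled drift of $U=V/j$ is $\frac12(1+U^2)+\omega/(2j^2)$. The limit is the flow of $\partial_\theta$.

Finally, the vector field of a kick is a rotated multiple of $\sin\theta\,\partial_\theta$. ◻

The following lemma is a product formula of Trotter–Chernoff type. Let $R_\alpha$ denote rotation by $\alpha$ on $C(\mathbb T)$, and let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(d\theta/2\pi)$.

**Lemma 6.** *Let $Q_t$ be a strongly continuous Markov semigroup on $C(\mathbb T)$ whose generator $G$ is defined on $C^2(\mathbb T)$ and bounded from $C^2(\mathbb T)$ to $C(\mathbb T)$. Put $\chi_k=\langle Ge_k,e_k\rangle$. Then $(Q_{t/j^2}R_{2\pi/j})^{j^2}$ converges strongly, locally uniformly in $t$, to a Markov semigroup with $e_k\mapsto e^{t\chi_k}e_k$.*

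*Proof.* Put $h=t/j^2$, $\alpha_l=2\pi l/j$, $Q^\alpha_h=R_\alpha Q_hR_\alpha^{-1}$ and $G^\alpha=R_\alpha GR_\alpha^{-1}$. Let $B_l=Q_h^{\alpha_0}\cdots Q_h^{\alpha_{l-1}}$, with $B_0=1$. Then $B_j=(Q_hR_{2\pi/j})^j$ and
$$B_j-1=\sum_{l<j}B_l\,(Q_h^{\alpha_l}-1).$$
The same telescoping gives $\|B_lf-f\|_\infty\le Cjh\|f\|_{C^2}$ for $l\le j$. Hence $B_l\to1$ uniformly in $l$ on every compact subset of $C(\mathbb T)$, in particular on $\{G^\alpha e_k\mid\alpha\in\mathbb T\}$.

Since $e_k$ is an eigenfunction of the rotations, $(Q_h^\alpha-1)e_k=hG^\alpha e_k+o(h)$ uniformly in $\alpha$. The average of $G^\alpha e_k$ over $\alpha$ is $\chi_ke_k$. Therefore
$$B_je_k=(1+t\chi_k/j)\,e_k+o(1/j),$$
uniformly for bounded $t$. As $B_j$ is a contraction, $(B_j)^je_k\to e^{t\chi_k}e_k$. The trigonometric polynomials are dense, which gives the assertion. ◻

**Lemma 7.** *Suppose $\mathbb E|\omega|^{1/2}<\infty$. Then a realization of the firing rate is also a realization of the order parameter.*

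*Proof.* We first bound the number of spikes. Consider an interval of length $\tau$. Let $J$ be the increment of $\int u^+dt+\xi$ from its left end, and suppose $|J|\le K$. Then $Y=V-J$ satisfies $\dot Y\le2Y^2+2K^2+|\omega|$. Consecutive spikes are at least $\pi(4K^2+2|\omega|)^{-1/2}$ apart, so their number is at most
$$1+\tau\big(K+|\omega|^{1/2}\big). \tag{4.2}$$
We apply this between the jumps of $\xi$ of modulus greater than one. The number of these jumps is Poisson. It is independent of the rest of $\xi$, whose running maximum modulus is integrable. So all expected spike counts are finite.

Let $x(\mathbf u)=x(\mathbf u')$. By subtraction, the expected counts during any word $\mathbf v'$ are the same after $\mathbf u\mathbf v$ as after $\mathbf u'\mathbf v$. It suffices to show that these counts determine the law of the voltage $V_*$ at the start of $\mathbf v'$. For $c\in\mathbb R$ take
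$$\mathbf v'_j=\big(j^3(j-c),\,j^{-3}\big)\big(-j^2,\,j^{-1/2}\big).$$
The noise increments during $\mathbf v_j'$ tend to zero uniformly, almost surely. If $V_*$ is finite, then for large $j$ the first letter moves the voltage to $j+V_*-c+o(1)$ without a spike.

Suppose $V_*\neq c$ and put $\delta=|V_*-c|/2$. During the second letter let $\tilde\xi$ be the noise increment and $U=V-j-\tilde\xi$. Then
$$\dot U=(U+\tilde\xi)^2+2j(U+\tilde\xi)+\omega.$$
For large $j$ the right side is negative at $U=-\delta$, and it is at least $(U^2+jU)/4$ for $U\ge\delta$. If $V_*<c$, the barrier at $-\delta$ prevents any spike. If $V_*>c$, there is a spike within a time $O(j^{-1}\log j)$, and the barrier prevents a second one. A neuron that starts at $-\infty$ does not spike, by comparison.

Thus the count converges almost surely to the indicator of $\{c<V_*<\infty\}$, provided $c$ is not an atom of $V_*$. Applied to each of the two letters, (4.2) gives an integrable bound that is uniform in $j$. So the expected counts determine $\mathbb P(c<V_*<\infty)$ for all but countably many $c$, and hence the law of $V_*$ on the projective line. ◻

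*Proof of Theorem 2.* Sufficiency is Proposition 2. By Lemma 7 it remains to prove necessity for the order parameter. Suppose it has an FDR, and adjoin the letters of Lemma 5.

Fix $\lambda>0$. Conjugating the zero input by a dilation gives the semigroup $Q_t$ of
$$dV=(\lambda^{-1}V^2+\lambda\omega)\,dt+\lambda\,d\xi.$$
On $C^2(\mathbb T)$ its generator is $G=(\lambda^{-1}V^2+\lambda\omega)\partial_V+\mathcal N_\lambda$, where $\mathcal N_\lambda$ is the generator of $\lambda\xi$. By (4.1) and the Lévy–Khintchine formula, $G$ is bounded from $C^2(\mathbb T)$ to $C(\mathbb T)$. Lemma 6 makes attainable a letter that multiplies $e_k$ by
$$\exp\Big(t\big(ik\lambda\omega+ik\lambda^{-1}-\Psi_\lambda(k)\big)\Big),\qquad\Psi_\lambda(k)=-\langle\mathcal N_\lambda e_k,e_k\rangle.$$
Together with the kicks, this is the situation of Proposition 1, with frequency $\lambda\omega$. We conclude that $g$ is rational and that
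$$\Psi_\lambda(2)=2\Psi_\lambda(1)\quad\text{for all }\lambda>0. \tag{4.3}$$

We now compute both sides. Since $1+w=2/(1-iV)$,
$$w=-1+\int_0^\infty e^{-s/2}e^{isV/2}ds,\qquad w^2=1+\int_0^\infty(s-2)\,e^{-s/2}e^{isV/2}ds.$$
The operator $\mathcal N_\lambda$ multiplies $e^{isV/2}$ by $-\psi(\lambda s/2)$. It may be applied under the integrals, because $|\psi(\kappa)|\le C(1+\kappa^2)$. Moreover,
$$e^{isV/2}=e^{-s/2}\exp\frac{sw}{1+w}=e^{-s/2}\Big(1+sw+\tfrac12s(s-2)w^2+\cdots\Big).$$
This function is bounded and holomorphic in the disc, so its Taylor coefficients are its Fourier coefficients. Hence
$$\Psi_\lambda(1)=\int_0^\infty\psi(\lambda s/2)\,s\,e^{-s}ds,\qquad\Psi_\lambda(2)=\frac12\int_0^\infty\psi(\lambda s/2)\,s(s-2)^2e^{-s}ds.$$
With $p=2/\lambda$ and $s=p\kappa$, equation (4.3) becomes
$$\int_0^\infty\psi(\kappa)\,\kappa^2(p\kappa-4)\,e^{-p\kappa}d\kappa=0\quad\text{for all }p>0.$$
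So the Laplace transform $\Lambda$ of $\kappa^2\psi(\kappa)$ satisfies $p\Lambda'+4\Lambda=0$, and it is a multiple of $p^{-4}$. By uniqueness of the Laplace transform, $\psi(\kappa)=\gamma\kappa$ for $\kappa\ge0$. ◻

## 5. GAUSSIAN NOISE WITH GENERAL COEFFICIENTS

For Gaussian noise the obstruction does not depend on the trigonometric form of the models or on the choice of observable. Let $\mathcal M$ be a closed connected manifold. Let $L$ generate an elliptic diffusion on $\mathcal M$ with smooth coefficients and stationary law $\rho$. Let $X_1,\dots,X_r$ be smooth vector fields. The letter $u\in\mathbb R^r$ now stands for the semigroup $P^u_t$ generated by $G_u=L+\sum_ju_jX_j$.

We use the following standard facts. The semigroups act smoothly on the Fréchet space $C^\infty(\mathcal M)$, and $P_t^0f\to\rho(f)$ in this space. The spectrum of $L$ is a discrete set of eigenvalues, and off this set $(\zeta-L)^{-1}f$ is holomorphic in $\zeta$ with values in $C^\infty(\mathcal M)$. We assume:

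(A4) There is no $\lambda\ne0$ such that $k\lambda$ is an eigenvalue of $L$ for every $k\in\mathbb N$.

**Theorem 4.** *Assume (A4), and let $\phi\in C^\infty(\mathcal M)$ have an FDR for some initial law. Then its response from the stationary law $\rho$ is realized by a finite system that is linear in the state,*
$$\dot x=\Big(A+\sum_ju_jB_j\Big)x,\qquad y=c\cdot x.$$
*If, in addition, every trajectory of every $X_j$ converges as $t\to+\infty$, then this response is constant.*

*Proof.* Let $\mathcal O$ be the closed complex span of all $P_{\mathbf v}\phi$ in $C^\infty(\mathcal M)$. It is invariant under the semigroups and hence under their generators. If the FDR has dimension $n$, the response of the whole family $\mathcal O$ has width at most $n$. The same holds after the initial law $\mu$ is replaced by $\mu P_t^0$. Apply Theorem 3 and let $t\to\infty$ in the vanishing minors. It follows that $Y\mapsto(\rho Y)|_{\mathcal O}$ has rank at most $n$ on $\mathfrak g$.

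Let $\mathcal V_k$ be the span of the functionals $(\rho Y_1\cdots Y_l)|_{\mathcal O}$ with $l\le k$ and $Y_1,\dots,Y_l\in\mathfrak g$. Put $\mathcal V=\bigcup_k\mathcal V_k$ and $\mathcal V_{-1}=0$. Reordering $k$ factors changes the functional by an element of $\mathcal V_{k-1}$. So
$$\mathcal R=\bigoplus_{k\geq 0}\mathcal V_k/\mathcal V_{k-1}$$
is a quotient algebra of the symmetric algebra of $\mathfrak g$. It is generated by at most $n$ elements of degree one. Since $\rho L=0$,
$$\rho Y_1\cdots Y_kL=\sum_l\rho Y_1\cdots[Y_l,L]\cdots Y_k.$$
Thus $L$ preserves each $\mathcal V_k$ and induces a derivation of $\mathcal R$.

Suppose that $\mathcal V$ is infinite-dimensional. Then some element of degree one in $\mathcal R$ is not nilpotent. The derivation generates a group of automorphisms, so it preserves the nilradical. In the quotient by the nilradical choose an eigenvector $v$ of degree one, with eigenvalue $\lambda$. Each $v^k$ is non-zero and has eigenvalue $k\lambda$. Hence $k\lambda$ is an eigenvalue of $L$ on the finite-dimensional space $\mathcal V_k$. This is the addition of eigenvalues familiar from Carleman linearization.

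These numbers lie in the spectrum of $L$. Indeed, every $\nu\in\mathcal V$ is the restriction of a distribution $\tilde\nu$. If $\nu\neq0$ and $\nu L=\alpha\nu$, then $\nu(P_t^0f)=e^{\alpha t}\nu(f)$ for $f\in\mathcal O$. So for large $\mathrm{Re}\,\zeta$,
$$\tilde\nu\big((\zeta-L)^{-1}f\big)=\frac{\nu(f)}{\zeta-\alpha}.$$
By analytic continuation the resolvent is singular at $\alpha$.

Also $\lambda\ne0$. For if $\nu\in\mathcal V_1$ is annihilated by a power of $L$, then $\nu(P_t^0f)$ is a polynomial in $t$ that converges to $\tilde\nu(1)\rho(f)$. It is constant, so $\nu\in\mathcal V_0$. Hence $0$ is not an eigenvalue on $\mathcal V_1/\mathcal V_0$. We have contradicted (A4).

So $\mathcal V$ is finite-dimensional. It contains $\rho|_{\mathcal O}$ and is invariant under all $G_u$. Consequently $P^u_t$ acts on $\mathcal V$ by the exponential of the matrix of $tG_u$. This gives the linear system.

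For the last assertion let $\varphi_t$ be the flow of $X_j$, and let $f\in\mathcal O$. By Duhamel's formula, $e^{t(\varepsilon L\pm X_j)}f\to f\circ\varphi_{\pm t}$ uniformly as $\varepsilon\downarrow0$, for each $t\ge0$. Take the same limit in the matrix exponentials on $\mathcal V$. It shows that $t\mapsto\rho(f\circ\varphi_t)$ is an exponential polynomial on $\mathbb R$. This function is bounded, hence almost periodic. It converges as $t\to+\infty$, hence it is constant. Thus $\rho X_j=0$ on $\mathcal O$ for every $j$, and $\rho(P_{\mathbf u}\phi)=\rho(\phi)$ for every word $\mathbf u$. ◻

On the circle (A4) always holds. The resolvent maps $L^2$ into $H^2$ and is therefore of trace class. Its eigenvalues are summable, whereas $\sum_k|\zeta-k\lambda|^{-1}$ diverges. Moreover, all trajectories of a vector field on the circle converge as soon as it has a zero. This gives the following result, which applies to Winfree oscillators and active rotators.

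**Corollary 1.** *Let $b$, $Z$ and $\sigma>0$ be smooth functions on $\mathbb T$, let $Z$ have a zero, and let*
$$d\theta_t=\big(b(\theta_t)+u(t)Z(\theta_t)\big)dt+\sigma(\theta_t)\,dW_t,$$
*where $W$ is a Brownian motion. Let $\phi$ be a smooth observable whose expectation, starting from the stationary law, is changed by some input. Then $\phi$ has no FDR, for any initial law.*

The same conclusion holds for the Kuramoto model on the sphere $\mathbb S^d$ with isotropic noise. There $L$ is $D$ times the Laplacian plus a rotation field, with $D>0$. The non-zero eigenvalues have real parts $-Dl(l+d-1)$, $l\ge1$, whose reciprocals are summable, so (A4) holds. The input fields are gradients of linear functions, and their trajectories converge.

For Cauchy noise on the circle, by contrast, the generator has the eigenvalues $-\gamma,-2\gamma,-3\gamma,\dots$. This is exactly the progression excluded by (A4). On the Ott–Antonsen manifold it is carried by the powers $z,z^2,z^3,\dots$ of the order parameter.
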